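\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm, bottom=30mm, left=27mm, right=27mm]{geometry}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\ZP}{\mathbb{Z}_{>0}}
\newcommand{\tur}[3]{\binom{#1}{#2}_{\!#3}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{conjecture}[proposition]{Conjecture}

\title{Cliques and Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simplicial complex is called flag if its faces are the cliques of a graph. Chong and Nevo gave a lower bound for each face number of a flag complex in terms of its top Betti number, and conjectured that the same bound holds for the Betti number in any degree. We prove their conjecture, in a stronger form which bounds the ranks of the boundary maps. In particular, a graph whose clique complex has reduced Betti number $a>0$ in degree $k-1$ has at least $\binom{k}{i}(1+a^{1/k})^i$ cliques of size $i$. We also determine the cases of equality in the conjectured bound whenever $a$ is the Betti number of a $k$-partite Tur\'an graph.
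\end{abstract}

\section{Introduction}

The \textit{clique complex} of a finite graph $G$ is the simplicial complex whose faces are the cliques of $G$, and complexes of this form are called \textit{flag}. Let $c_i(G)$ denote the number of $i$-cliques (cliques with $i$ vertices) of $G$, so that $c_0(G)=1$. We fix a field, and write $\beta_j(G)$ for the dimension of the $j$\textsuperscript{th} reduced homology group of the clique complex over this field. Meshulam \cite{meshulam} proved that if $\beta_{k-1}(G)>0$ then $c_i(G)\geq 2^i\binom{k}{i}$ for all $i$.

Chong and Nevo \cite{chongnevo} found a quantitative version of this result for homology in the top dimension. Let $T_k(n)$ be the Tur\'an graph, that is, the complete $k$-partite graph on $n$ vertices whose class sizes differ by at most one. Write $\tur{n}{i}{k}=c_i(T_k(n))$, interpreted as $0$ if $i<0$. Given $k\geq 1$, every positive integer $a$ has a unique \textit{canonical representation}
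\begin{equation}\label{eq_canonical}
a=\sum_{q=0}^{s}\tur{a_q}{k-q}{k-q}
\end{equation}
with $0\leq s<k$, $a_s\geq k-s$ and $a_q-\lfloor a_q/(k-q)\rfloor>a_{q+1}$ for $q<s$ (see \cite{chongnevo}). Put
$$F_{k,i}(a)=\sum_{q=0}^{s}\tur{a_q+k-q}{i-q}{k-q}.$$

\begin{theorem}[Chong and Nevo {\cite[Theorem 1.3]{chongnevo}}]\label{theorem_top}
If $G$ has no $(k+1)$-clique and $\beta_{k-1}(G)=a>0$, then $c_i(G)\geq F_{k,i}(a)$ for all $i$.
\end{theorem}

Meshulam's theorem makes no assumption about large cliques, and Chong and Nevo conjectured that none is needed here.

\begin{conjecture}[{\cite[Conjecture 6.2]{chongnevo}}]\label{conjecture_main}
If $G$ is any graph with $\beta_{k-1}(G)=a>0$, then $c_i(G)\geq F_{k,i}(a)$ for all $i$.
\end{conjecture}

Only the range $1\leq i\leq k$ is of interest, since $F_{k,0}(a)=1$ and $F_{k,i}(a)=0$ for $i>k$. The case $a=1$ is Meshulam's theorem. The case $i=1$ follows from work of Kozlov \cite{kozlov}. Beers and Botnan \cite{beersbotnan} gave another proof of it, and also found the largest value of $\beta_{k-1}$ for a given number of edges, which amounts to the case $i=2$. As far as we know, the conjecture was open for all $k\geq i\geq 3$. Note that one cannot simply apply Theorem \ref{theorem_top} to the $(k-1)$-skeleton, as this need not be flag. Note also that below the top dimension a Betti number can increase when we pass to a subgraph.\medskip

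We prove Conjecture \ref{conjecture_main} by establishing a stronger inequality. Let $r_i(G)$ be the rank of the boundary map from $i$-cliques to $(i-1)$-cliques in the augmented chain complex, with $r_0(G)=0$. Thus
\begin{equation}\label{eq_ranks}
c_i(G)=r_i(G)+r_{i+1}(G)+\beta_{i-1}(G).
\end{equation}
Define $R_{k,k+1}(a)=a$, and $R_{k,i}(a)=F_{k,i}(a)-R_{k,i+1}(a)$ for $i=k,k-1,\dots,1$.

\begin{restatable}{theorem}{exact}\label{theorem_exact}
Let $k$ and $a$ be positive integers, and let $G$ be a graph with $\beta_{k-1}(G)\geq a$. Then for all $1\leq i\leq k$ we have
$$r_i(G)\geq R_{k,i}(a)\qquad\textnormal{and}\qquad c_i(G)\geq F_{k,i}(a).$$
In particular, Conjecture \ref{conjecture_main} is true.
\end{restatable}

By \eqref{eq_ranks}, the rank inequalities give the sharper bounds $c_i(G)\geq F_{k,i}(a)+\beta_{i-1}(G)$ for $1\leq i<k$ and $c_k(G)\geq F_{k,k}(a)+r_{k+1}(G)$. Moreover, $r_i(G)=\sum_{j\geq i}(-1)^{j-i}(c_j(G)-\beta_{j-1}(G))$. So these are relations between the face numbers and the Betti numbers, of the kind found by Bj\"orner and Kalai \cite{bjornerkalai} for general complexes.

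All the inequalities of Theorem \ref{theorem_exact} are attained by a single graph whenever \eqref{eq_canonical} has at most two terms. (We make no such claim for other values of $a$.) There is also a bound in closed form, which was proved in \cite[Theorem 1.5]{chongnevo} for graphs with no $(k+1)$-clique.

\begin{restatable}{theorem}{asymptotic}\label{theorem_asymptotic}
Let $k$ and $a$ be positive integers, and let $0\leq i\leq k$. Every graph $G$ with $\beta_{k-1}(G)\geq a$ satisfies
$$c_i(G)\geq \binom{k}{i}\bigl(1+a^{1/k}\bigr)^i.$$
Moreover, for fixed $k$ and $i$, the minimum of $c_i(G)$ over these graphs is $(1+o(1))\binom{k}{i}a^{i/k}$ as $a\to\infty$.
\end{restatable}

Finally, when $a$ is the Betti number of a Tur\'an graph, equality for a single value of $i$ already forces that graph to appear.

\begin{restatable}{theorem}{equality}\label{theorem_equality}
Let $1\leq i\leq k$, $n\geq 2k$ and $T=T_k(n)$. If $\beta_{k-1}(G)\geq\beta_{k-1}(T)$ and $c_i(G)\leq c_i(T)$, then $G$ has an induced copy of $T$ which contains all the $i$-cliques of $G$.
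\end{restatable}

Our argument resembles, and borrows its language from, Janzer's work on projections of weak antichains \cite{janzer}. He peels a set into layers and turns it into a set of lattice points with nested slices, without increasing any projection. He then uses induction on the dimension to replace each slice by an initial segment of the \textit{balanced order}. We do something similar to a graph. We peel it into layers, replace each layer by an initial segment whose size is its Betti number, and stack the segments. This gives a set in $\ZP^k$ with at least $\beta_{k-1}(G)$ points, whose projections are controlled by the cliques of $G$.

The layers are obtained by deleting the non-neighbours of a vertex one at a time. This is a known device, used by Frohmader \cite{frohmader} for face numbers and by Adamaszek \cite{adamaszek} and Beers and Botnan \cite{beersbotnan} for Betti numbers; see also \cite{meshulam,chongnevo}. The layers are not nested in general. The new point is that the vertex can be chosen so that they have a weaker property, which is all that the stacking requires: the bottom layer has an induced subgraph with at least as much homology as any other layer. We set this up in Section \ref{section_layers}. Theorem \ref{theorem_asymptotic} comes next, since it shows how the layers are used with very little notation. Theorems \ref{theorem_exact} and \ref{theorem_equality} are proved in the last two sections.

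\section{Peeling a graph into layers}\label{section_layers}

We write $N(u)$ for the set of neighbours of a vertex $u$, and $G[W]$ for the subgraph induced by $W$. The graph with no vertices is allowed; it has $c_0=\beta_{-1}=1$. The aim of this section is to find layers suitable for induction on $k$. We begin with the standard effect of deleting one vertex.

\begin{lemma}\label{lemma_deletion}
Let $u$ be a vertex of $G$, and let $L=G[N(u)]$. Then for all $k,i\geq 1$ we have
$$\beta_{k-1}(G)\leq\beta_{k-1}(G-u)+\beta_{k-2}(L)\qquad\textnormal{and}\qquad r_i(G)\geq r_i(G-u)+r_{i-1}(L).$$
\end{lemma}
\begin{proof}
The augmented chain complex of $G-u$ is a subcomplex of that of $G$. The quotient has a basis consisting of the cliques containing $u$. Removing $u$ from these cliques identifies the quotient, up to sign and a shift of degree by one, with the augmented chain complex of $L$. The first inequality now follows from the long exact sequence in homology. The second holds because the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks.
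\end{proof}

Let $v$ be a vertex of $G$, and let $u_1,\dots,u_m$ be the other vertices not adjacent to $v$, listed in any order. The corresponding \textit{layers} are the graphs
$$L_0=G[N(v)]\qquad\textnormal{and}\qquad L_t=G\bigl[N(u_t)\setminus\{u_1,\dots,u_{t-1}\}\bigr]\quad (1\leq t\leq m).$$

\begin{lemma}\label{lemma_layers}
For all $k,i\geq 1$, the layers satisfy the following.
\begin{enumerate}[(i)]
\item $\beta_{k-1}(G)\leq\sum_{t=1}^m\beta_{k-2}(L_t)$.
\item $c_i(G)=c_i(L_0)+c_{i-1}(L_0)+\sum_{t=1}^m c_{i-1}(L_t)$.
\item $r_i(G)\geq c_{i-1}(L_0)+\sum_{t=1}^m r_{i-1}(L_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Delete $u_1,\dots,u_m$ in turn. At the moment when $u_t$ is deleted, its neighbours induce $L_t$, so we lose exactly $c_{i-1}(L_t)$ cliques of size $i$. The graph $G'$ left at the end consists of $L_0$ and the vertex $v$ joined to all of $L_0$. It has $c_i(L_0)+c_{i-1}(L_0)$ cliques of size $i$, which gives (ii).

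The clique complex of $G'$ is a cone, so $\beta_{k-1}(G')=0$. Furthermore, $r_i(G')\geq c_{i-1}(L_0)$. Indeed, the boundaries of the $i$-cliques containing $v$ are linearly independent, as each involves exactly one clique of $L_0$ and these cliques are distinct. Applying Lemma \ref{lemma_deletion} to each deletion gives (i) and (iii).
\end{proof}

\begin{lemma}\label{lemma_choice}
Let $k\geq 2$ and $\beta_{k-1}(G)>0$. Then $v$ can be chosen so that the following holds for every ordering $u_1,\dots,u_m$. Writing $b_t=\beta_{k-2}(L_t)$ for $1\leq t\leq m$ and $b=\max_t b_t$, we have
\begin{enumerate}[(i)]
\item $b_1+\dots+b_m\geq\beta_{k-1}(G)$, and in particular $b\geq 1$;
\item $L_0$ has an induced subgraph $H$ with $\beta_{k-2}(H)\geq b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among all pairs $(v,W)$, where $v$ is a vertex and $W\subseteq N(v)$, take one for which $\beta_{k-2}(G[W])$ is largest, and put $H=G[W]$. Each pair $(u_t,V(L_t))$ was a candidate, so (ii) holds. Part (i) is Lemma \ref{lemma_layers}(i).
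\end{proof}

The layer $L_0$ itself may have no homology at all. This will not matter, because Lemma \ref{lemma_layers} involves $L_0$ only through its numbers of cliques, and $c_j(L_0)\geq c_j(H)$ for every $j$.

\section{The asymptotic result}

The lemmas above are already enough for the bound in closed form. The later sections do not depend on this one, but the proof of the exact result will follow the same pattern.

\asymptotic*

\begin{proof}
We use induction on $k$. The case $i=0$ is trivial, so let $i\geq 1$. If $k=1$ then $G$ has at least $a+1$ components, and so $c_1(G)\geq a+1$.

Now let $k\geq 2$, and take $v$, $b_t$, $b$ and $H$ as in Lemma \ref{lemma_choice}. Put $y=b^{1/(k-1)}$ and $z=a/b$. The induction hypothesis for $H$ gives
$$c_j(L_0)\geq\binom{k-1}{j}(1+y)^j\qquad\textnormal{for all $j\geq 0$},$$
the right-hand side being zero when $j\geq k$. Next, suppose that $b_t>0$, and let $\lambda=(b_t/b)^{1/(k-1)}$. As $\lambda\leq 1$ and $i\leq k$, we have $1+\lambda y\geq\lambda(1+y)$ and $\lambda^{i-1}\geq b_t/b$. So the induction hypothesis for $L_t$ gives
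$$c_{i-1}(L_t)\geq\binom{k-1}{i-1}(1+\lambda y)^{i-1}\geq\frac{b_t}{b}\binom{k-1}{i-1}(1+y)^{i-1}.$$
The resulting bound on $c_{i-1}(L_t)$ also holds if $b_t=0$. Since $\sum_t b_t\geq a$, Lemma \ref{lemma_layers}(ii) shows that
$$c_i(G)\geq\binom{k-1}{i}(1+y)^i+(1+z)\binom{k-1}{i-1}(1+y)^{i-1}.$$
The right-hand side is the $i$\textsuperscript{th} elementary symmetric polynomial in the $k$ numbers $1+y,\dots,1+y,1+z$. Applying the AM--GM inequality to its $\binom{k}{i}$ terms, and then H\"older's inequality, we get
$$c_i(G)\geq\binom{k}{i}\Bigl((1+y)^{k-1}(1+z)\Bigr)^{i/k}\geq\binom{k}{i}\Bigl(1+(y^{k-1}z)^{1/k}\Bigr)^i=\binom{k}{i}\bigl(1+a^{1/k}\bigr)^i.$$

For the upper bound, recall the K\"unneth formula for joins. If $G$ is obtained from disjoint non-empty graphs $G_1,\dots,G_k$ by adding all edges between them, then
\begin{equation}\label{eq_join}
\beta_{k-1}(G)=\beta_0(G_1)\cdots\beta_0(G_k),
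\end{equation}
and $\beta_j(G)=0$ for $j<k-1$. So if $w=\lceil a^{1/k}\rceil$, then $T_k(k(w+1))$ has $\beta_{k-1}=w^k\geq a$ and $c_i=\binom{k}{i}(w+1)^i$, as required.
\end{proof}

\section{The exact result}

We first express $F_{k,i}$ and $R_{k,i}$ in terms of projections. For a finite set $P\subseteq\ZP^k$ and $J\subseteq\{1,\dots,k\}$, let $\pi_J(P)$ be the projection of $P$ onto the coordinates in $J$, and put
$$p_j(P)=\sum_{|J|=j}|\pi_J(P)|.$$
Thus $p_0(P)=1$ if $P$ is non-empty, $p_k(P)=|P|$, and $p_j(P)=0$ if $j<0$, $j>k$ or $P=\emptyset$.

The \textit{balanced order} on $\ZP^k$ is defined by the same rule as in \cite{janzer}. Given distinct $x$ and $y$, consider the pairs $(x_l,l)$ and $(y_l,l)$ for those $l$ with $x_l\neq y_l$, and declare $x<y$ if the lexicographically largest of these pairs comes from $y$. Write $I_k(a)$ for the initial segment of size $a$.

The map $x\mapsto\{k(x_l-1)+l:1\leq l\leq k\}$ identifies $\ZP^k$ with the family of $k$-sets of positive integers meeting each residue class modulo $k$. It takes the balanced order to the colexicographic order, and $p_j(P)$ becomes the number of $j$-sets contained in some member of $P$. So the coloured Kruskal--Katona theorem can be stated as follows (see also \cite[Section 2]{chongnevo} for the formula).

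\begin{theorem}[Frankl, F\"uredi and Kalai \cite{ffk}]\label{theorem_ffk}
Let $a\geq 1$ have canonical representation \eqref{eq_canonical}. If $P\subseteq\ZP^k$ has size $a$, then for all $0\leq j\leq k$ we have
$$p_j(P)\geq p_j(I_k(a))=\sum_{q=0}^s\tur{a_q}{j-q}{k-q}.$$
\end{theorem}

By passing to a subset, the inequality extends to all finite $P$ with $|P|\geq a$. For a finite set $P\subseteq\ZP^k$, define
\begin{align*}
\Phi_i(P)&=\sum_{j=0}^{i}\binom{k-j}{i-j}p_j(P)&&(0\leq i\leq k),\\
\Psi_i(P)&=\sum_{j=0}^{i-1}\binom{k-1-j}{i-1-j}p_j(P)&&(1\leq i\leq k).
\end{align*}
For example, $\Psi_k(P)$ is the size of the weak antichain obtained from $P$ by replacing one or more coordinates of its points by $0$ in all possible ways. Minimising it for given $|P|$ is essentially the auxiliary extremal problem solved in \cite{janzer}.

\begin{lemma}\label{lemma_formula}
Let $a\geq 1$. Then $\Phi_i(I_k(a))=F_{k,i}(a)$ for $0\leq i\leq k$, and $\Psi_i(I_k(a))=R_{k,i}(a)$ for $1\leq i\leq k$. Consequently, every finite $P\subseteq\ZP^k$ with $|P|\geq a$ has $\Phi_i(P)\geq F_{k,i}(a)$ and $\Psi_i(P)\geq R_{k,i}(a)$.
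\end{lemma}
\begin{proof}
The graph $T_d(n+d)$ is obtained from $T_d(n)$ by adding one vertex to each class. Counting $l$-cliques according to their number of old vertices gives
$$\tur{n+d}{l}{d}=\sum_{j=0}^{l}\binom{d-j}{l-j}\tur{n}{j}{d}\qquad(0\leq l\leq d).$$
Apply this with $n=a_q$, $d=k-q$ and $l=i-q$, and sum over $q\leq\min(s,i)$. By Theorem \ref{theorem_ffk}, the result is $F_{k,i}(a)=\Phi_i(I_k(a))$.

Pascal's rule gives $\Phi_i(P)=\Psi_i(P)+\Psi_{i+1}(P)$ for $1\leq i<k$, and we also have $\Phi_k(P)=\Psi_k(P)+|P|$. For $P=I_k(a)$ this is the recursion defining $R_{k,i}(a)$. The last claim follows from Theorem \ref{theorem_ffk}, as all the coefficients in $\Phi_i$ and $\Psi_i$ are non-negative.
\end{proof}

From now on we set $F_{k,i}(0)=R_{k,i}(0)=0$ and $R_{k,0}(a)=0$. The next lemma shows that a stack of initial segments satisfies the same recursions as the layers of a graph.

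\begin{lemma}\label{lemma_stack}
Let $k\geq 2$, let $b_1,\dots,b_m$ be non-negative integers with maximum $b\geq 1$, and let
\begin{equation}\label{eq_stack}
P=\bigcup_{t=1}^m I_{k-1}(b_t)\times\{t\}\subseteq\ZP^k.
\end{equation}
Then $|P|=b_1+\dots+b_m$, and for $1\leq i\leq k$ we have
\begin{enumerate}[(i)]
\item $\Phi_i(P)=F_{k-1,i}(b)+F_{k-1,i-1}(b)+\sum_{t=1}^m F_{k-1,i-1}(b_t)$;
\item $\Psi_i(P)=F_{k-1,i-1}(b)+\sum_{t=1}^m R_{k-1,i-1}(b_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Initial segments are nested, so if $k\notin J$ then $\pi_J(P)=\pi_J(I_{k-1}(b))$. If $k\in J$, then different slices of $P$ have disjoint images under $\pi_J$. Hence
$$p_j(P)=p_j(I_{k-1}(b))+\sum_{t=1}^m p_{j-1}(I_{k-1}(b_t)).$$
We substitute this into the two definitions and use Lemma \ref{lemma_formula} in dimension $k-1$.

In $\Phi_i(P)$, the first term contributes $F_{k-1,i}(b)+F_{k-1,i-1}(b)$, by Pascal's rule and the fact that $p_k(I_{k-1}(b))=0$. After replacing $j$ by $j+1$, the $t$\textsuperscript{th} slice contributes
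$$\sum_{j=0}^{i-1}\binom{k-1-j}{i-1-j}p_j(I_{k-1}(b_t))=F_{k-1,i-1}(b_t).$$
In $\Psi_i(P)$, the first term contributes $F_{k-1,i-1}(b)$, and the $t$\textsuperscript{th} slice contributes
$$\sum_{j=0}^{i-2}\binom{k-2-j}{i-2-j}p_j(I_{k-1}(b_t))=R_{k-1,i-1}(b_t).$$
This proves both identities.
\end{proof}

We can now prove the main result.

\exact*

\begin{proof}
For any fixed $k$, the inequalities for the ranks imply those for the cliques. Indeed, \eqref{eq_ranks} gives $c_i(G)\geq R_{k,i}(a)+R_{k,i+1}(a)=F_{k,i}(a)$, where for $i=k$ we use $\beta_{k-1}(G)\geq a=R_{k,k+1}(a)$.

We prove the inequalities for the ranks by induction on $k$. If $k=1$ then $G$ is non-empty, so $r_1(G)=1=R_{1,1}(a)$. Let $k\geq 2$, take $v$, $b_t$, $b$ and $H$ as in Lemma \ref{lemma_choice}, and define $P$ by \eqref{eq_stack}. Then $|P|\geq a$. For $1\leq i\leq k$, the induction hypothesis gives
$$c_{i-1}(L_0)\geq c_{i-1}(H)\geq F_{k-1,i-1}(b)\qquad\textnormal{and}\qquad r_{i-1}(L_t)\geq R_{k-1,i-1}(b_t)\quad(1\leq t\leq m).$$
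(Both are trivial if $i=1$, and the second is trivial if $b_t=0$.) By Lemmas \ref{lemma_layers}(iii), \ref{lemma_stack}(ii) and \ref{lemma_formula}, in this order,
$$r_i(G)\geq F_{k-1,i-1}(b)+\sum_{t=1}^m R_{k-1,i-1}(b_t)=\Psi_i(P)\geq R_{k,i}(a),$$
which completes the induction.
\end{proof}

\section{The cases of equality}

We first check that Theorem \ref{theorem_exact} is sharp when $s\leq 1$ in \eqref{eq_canonical}. If $s=0$, take $G=T_k(a_0+k)$. Then $\beta_{k-1}(G)=a$ by \eqref{eq_join}, and $c_i(G)=F_{k,i}(a)$ for all $i$.

If $s=1$, the condition $a_0-\lfloor a_0/k\rfloor>a_1$ ensures that $T_k(a_0+k)$ has an induced copy of $T_{k-1}(a_1+k-1)$ avoiding a smallest class. Form $G$ by joining a new vertex to this copy. Again $c_i(G)=F_{k,i}(a)$ for all $i$. The two Tur\'an graphs have homology only in degrees $k-1$ and $k-2$ respectively, so the long exact sequence in the proof of Lemma \ref{lemma_deletion} gives $\beta_{k-1}(G)=a$. In both cases, \eqref{eq_ranks} forces equality for the ranks as well.

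It remains to prove uniqueness, which we do by examining when the stack \eqref{eq_stack} can be optimal.

\equality*

\begin{proof}
It suffices to find $T$ as a subgraph of $G$. Indeed, such a copy contains all the $i$-cliques, since $c_i(G)\leq c_i(T)$. If $i\geq 2$, then an edge inside one of its classes would extend to a further $i$-clique, so the copy is induced. If $i=1$, then the copy is spanning, and an edge inside a class would give $\beta_{k-1}(G)<\beta_{k-1}(T)$ by \eqref{eq_join}.

We use induction on $k$. If $k=1$, then $G$ has at most $n$ vertices and at least $n$ components, so $G\cong T$. Let $k\geq 2$, let $n_1,\dots,n_k\geq 2$ be the class sizes of $T$, and put
$$a=\beta_{k-1}(T)=\prod_{l=1}^k(n_l-1)=\tur{n-k}{k}{k}.$$
Then $F_{k,j}(a)=c_j(T)$ for all $j$, and $p_1(I_k(a))=n-k$. Replace $G$ by a minimal induced subgraph with $\beta_{k-1}\geq a$. By Lemma \ref{lemma_deletion}, every vertex $u$ now satisfies $\beta_{k-2}(G[N(u)])>0$.

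Choose $v$ as in Lemma \ref{lemma_choice}, and let $U$ be the set of the other vertices not adjacent to $v$. For any ordering of $U$, define $b_t$, $b$, $H$ and $P$ as before. Applying Theorem \ref{theorem_exact} to $H$ and to the layers, and using Lemmas \ref{lemma_layers}(ii), \ref{lemma_stack}(i) and \ref{lemma_formula}, we get
\begin{align*}
c_i(T)\geq c_i(G)&=c_i(L_0)+c_{i-1}(L_0)+\sum_{t=1}^m c_{i-1}(L_t)\\
&\geq F_{k-1,i}(b)+F_{k-1,i-1}(b)+\sum_{t=1}^m F_{k-1,i-1}(b_t)=\Phi_i(P)\geq F_{k,i}(a)=c_i(T).
\end{align*}
So equality holds in every term. As $p_1$ has a positive coefficient in $\Phi_i$, Theorem \ref{theorem_ffk} gives $p_1(P)=n-k$.

Now $P$ is contained in the product of its one-dimensional projections, and $|P|\geq a$. Among all $k$-tuples of positive integers with sum $n-k$, the product is largest only for the permutations of $(n_1-1,\dots,n_k-1)$. Hence $P$ is a product of sets of these sizes, and so each $b_t$ is $0$ or $b$. Let $w$ be the number of $t$ with $b_t=b$. Then $T$ has a class of size $w+1$, and deleting it leaves a Tur\'an graph $T'=T_{k-1}(n-w-1)$ with $\beta_{k-2}(T')=b$ and all classes of size at least $2$.

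Put $j=\max(i-1,1)$, so that $1\leq j\leq k-1$. The equalities above give the following.
\begin{enumerate}[(a)]
\item $c_j(L_0)=c_j(T')$.
\item For each $t\geq 1$, either $b_t=b$ and $c_{i-1}(L_t)=c_{i-1}(T')$, or $b_t=0$ and $c_{i-1}(L_t)=0$.
\end{enumerate}
Since $L_0$ does not depend on the ordering of $U$, (a) shows that $T'$, $w$ and $b$ do not depend on it either. By (a) and the induction hypothesis for $H$, the layer $L_0$ contains a copy of $T'$. Its vertex set $W$ contains all the $j$-cliques of $L_0$. We claim that every $u\in U$ is joined to all of $W$.
\begin{itemize}
\item If $i=1$, then $W=V(L_0)$. Order $U$ with $u$ last, so that $L_m$ is an induced subgraph of $L_0$. As $c_0(L_m)=1$, (b) gives $b_m=b$. By Theorem \ref{theorem_exact}, $L_m$ has at least $F_{k-1,1}(b)=|W|$ vertices, so $W\subseteq N(u)$.
\item If $i\geq 2$, order $U$ with $u$ first. Then $L_1=G[N(u)]$ and $b_1>0$. By (b), we have $b_1=b$ and $c_{i-1}(G[N(u)])=c_{i-1}(T')$, so by induction $G[N(u)]$ contains a copy $T_u$ of $T'$. Suppose that $T_u$ has a vertex $u'\in U$, and consider an ordering which starts with $u',u$. Its layer $L_2=G[N(u)]-u'$ has fewer $(i-1)$-cliques than $T'$, because $u'$ lies in an $(i-1)$-clique of $T_u$. But it has at least one, because the classes of $T_u$ have size at least $2$. This contradicts (b). Thus $T_u$ is contained in $L_0$. Each of its vertices lies in an $(i-1)$-clique of $L_0$, and hence in $W$. So $W=V(T_u)\subseteq N(u)$.
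\end{itemize}
This proves the claim. Since $|U|\geq w$, we may take $W$ together with $v$ and any $w$ vertices of $U$ to obtain a copy of $T$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{adamaszek}
M.~Adamaszek.
\newblock Extremal problems related to Betti numbers of flag complexes.
\newblock {\em Discrete Appl. Math.}, 173:8--15, 2014.

\bibitem{beersbotnan}
L.~Beers and M.~B. Botnan.
\newblock Extremal Betti numbers and persistence in flag complexes.
\newblock arXiv:2502.21294, 2025.

\bibitem{bjornerkalai}
A.~Bj\"orner and G.~Kalai.
\newblock An extended Euler--Poincar\'e theorem.
\newblock {\em Acta Math.}, 161:279--303, 1988.

\bibitem{chongnevo}
K.~F.~E. Chong and E.~Nevo.
\newblock Flag complexes and homology.
\newblock {\em J. Combin. Theory Ser. A}, 182:105466, 2021.
\newblock Numbering refers to arXiv:1908.08308.

\bibitem{ffk}
P.~Frankl, Z.~F\"uredi, and G.~Kalai.
\newblock Shadows of colored complexes.
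\newblock {\em Math. Scand.}, 63:169--178, 1988.

\bibitem{frohmader}
A.~Frohmader.
\newblock Face vectors of flag complexes.
\newblock {\em Israel J. Math.}, 164:153--164, 2008.

\bibitem{janzer}
B.~Janzer.
\newblock Projections of antichains.
\newblock arXiv preprint, November 2019.

\bibitem{kozlov}
D.~N. Kozlov.
\newblock Convex hulls of $f$- and $\beta$-vectors.
\newblock {\em Discrete Comput. Geom.}, 18:421--431, 1997.

\bibitem{meshulam}
R.~Meshulam.
\newblock Domination numbers and homology.
\newblock {\em J. Combin. Theory Ser. A}, 102:321--330, 2003.

\end{thebibliography}

\end{document}
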